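\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Coker}{Coker}

\title{Prime Fano Manifolds with Torsion of Arbitrary Order in Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
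We show that every finite abelian group is a subgroup of an integral cohomology group of a smooth complex Fano variety of Picard number one. The index can be prescribed, and so can the dimension once it is large. The examples come from the subvariety $X_{d,N}$ of $\Gr(3,N)$ parametrizing the planes $\mP(\wedge^2U)$ on a general hypersurface of degree $d$ in $\Gr(2,N)$. We determine all the torsion in the cohomology of $X_{d,N}$: in each degree it is a free $\mZ/d$-module of explicit rank. In particular, there is a Fano manifold of Picard number one and dimension $44$ whose cohomology has $3$-torsion.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{\bf Introduction}

\subsection{Background}
All varieties below are defined over $\mC$. Homology and cohomology have integer coefficients, and $\Tors$ denotes the torsion subgroup.

A {\it Fano manifold} is a smooth projective variety with ample anticanonical class. We call it {\it prime} if its Picard number is one. Its {\it index} is then the integer $i$ such that $-K_X$ is $i$ times the ample generator of $\Pic X$.

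The familiar prime Fano manifolds have torsion-free cohomology. For rational homogeneous spaces and their complete intersections, this follows from the Bruhat decomposition and the Lefschetz hyperplane theorem. It also holds for moduli spaces of stable bundles on a curve with fixed determinant and coprime rank and degree \cite{AB}, and for fine moduli spaces of representations of acyclic quivers \cite{KW}. For Fano threefolds it follows from the classification.

Since $\Tors H^3$ obstructs stable rationality \cite{AM}, Beauville asked whether this group vanishes for all Fano manifolds \cite{Be}. Ottem and Rennemo \cite{OR} showed that it does not: in every even dimension at least four, they found prime Fano manifolds with $H^3\simeq\mZ/2$. These are linear sections of the double cover of the variety of quadrics of rank at most four, and the order of the torsion reflects the two rulings of a quadric surface.

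If the Picard number is allowed to grow, torsion can be imported from another variety by a blow-up or by passing to a divisor in a projective bundle. For Fano manifolds built on Enriques surfaces, see \cite{Ku} and \cite{Tu}. These two operations are not available for Picard number one, and as far as we know, no prime Fano manifold with torsion of odd order in its cohomology has been found. This leaves the following problem.

\begin{prob}\label{prob}
Which finite abelian groups are subgroups of the cohomology of a prime Fano manifold? In particular, does torsion of odd order occur?
\end{prob}

We prove that all finite abelian groups occur. The varieties which we use are defined in the next subsection.

\subsection{The varieties $X_{d,N}$}\label{sub:def}
Fix integers $d\geq 2$ and $N>r$, where we set
\[
r:=\binom{d+2}{2},\qquad \delta:=\frac{d(d+1)(d+2)}{3},\qquad n:=3N-9-r.
\]
Note that $\delta>r\geq 6$, and so $N\geq 7$. Let $V:=\mC^N$. We write $\Gr_2$ and $\Gr_3$ for the Grassmannians of subspaces of $V$ of dimensions two and three, and $\sS$ and $\sU$ for their tautological subbundles. For a subspace $T\subset V$, we set
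\[
M(T):=\Sym^d(\wedge^2T)\subset M(V).
\]
For $S\in\Gr_2$, the space $M(S)$ is a line, and $S\mapsto M(S)$ is the $d$-uple Pl\"ucker embedding. For $U\in \Gr_3$, the space $M(U)$ has dimension $r$.

\begin{defn}\label{defn:X}
Let $f$ be a general linear form on $M(V)$.
\begin{enumerate}[(1)]
\item We denote by $Y\subset \Gr_2$ the smooth hypersurface $\{S\mid f|_{M(S)}=0\}$. It is a member of $|\sO_{\Gr_2}(d)|$.
\item We denote by
\[
X_{d,N}:=\{U\in \Gr_3\mid f|_{M(U)}=0\}
\]
the zero scheme of the section of $\sW:=(\Sym^d\wedge^2\sU)^*$ given by $f$.
\end{enumerate}
\end{defn}

The two-dimensional subspaces of $U\in\Gr_3$ form a plane $\mP(\wedge^2U)\subset \Gr_2$. Thus $X_{d,N}$ parametrizes the planes of this type which lie on $Y$.

\subsection{Main theorem}
For an integer $s$, we set
\[
\kappa(s):=\left\lfloor \frac{(s+1)^2}{4}\right\rfloor\ \text{ if } s\geq 1,\qquad \kappa(s):=0\ \text{ if } s\leq 0.
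\]
The first positive values are $1,2,4,6,9,12$.

\begin{thm}\label{thm:main}
Let $X:=X_{d,N}$ with $d\geq 2$ and $N>r$.
\begin{enumerate}[$(1)$]
\item The variety $X$ is smooth and connected of dimension $n$. The group $\Pic X$ is generated by the Pl\"ucker bundle $\sO_X(1)$, and $-K_X=\sO_X(N-\delta)$. Hence $X$ is a prime Fano manifold if $N>\delta$.
\item Let $0\leq l\leq n$. If $l$ is odd, then $H^l(X)$ is torsion-free. If $l$ is even and we write $l=2N-10+2s$, then
\[
\Tors H^l(X)\simeq(\mZ/d)^{\oplus\kappa(s)}.
\]
In particular, $\Tors H^{2N-8}(X)\simeq \mZ/d$.
\item Let $A$ be a finite abelian group and let $i\geq 1$. In every sufficiently large dimension, there is a prime Fano manifold $X'$ of index $i$ such that $A$ is isomorphic to a subgroup of $H^l(X')$ for some even $l$. We can take $X'$ to be a complete intersection in $X_{d,N}$ for suitable $d$ and $N$.
\end{enumerate}
\end{thm}

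By Poincar\'e duality, $\Tors H^l(X)\simeq\Tors H^{2n+1-l}(X)$. Therefore (2) describes the torsion in all degrees. The assertion (3) solves Problem \ref{prob}. Table \ref{table} lists the first Fano manifolds $X_{d,N}$ of index one.

\begin{table}[ht]
\caption{The manifolds $X_{d,\delta+1}$ for small $d$}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
$d$ & $r$ & $N$ & dimension & torsion of lowest degree\\ \hline\hline
$2$ & $6$ & $9$ & $12$ & $\Tors H^{10}\simeq\mZ/2$\\ \hline
$3$ & $10$ & $21$ & $44$ & $\Tors H^{34}\simeq\mZ/3$\\ \hline
$4$ & $15$ & $41$ & $99$ & $\Tors H^{74}\simeq\mZ/4$\\ \hline
$5$ & $21$ & $71$ & $183$ & $\Tors H^{134}\simeq\mZ/5$\\ \hline
\end{tabular}
\end{table}

\begin{rem}
\begin{enumerate}[(1)]
\item All our examples have $H^3=0$. We do not decide whether the Brauer group of a Fano manifold can contain a nonzero element of odd order.
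\item In Theorem \ref{thm:main} (3), the group $A$ is realized as a subgroup. We do not claim that every $A$ is the whole torsion subgroup of some $H^l$, although the theorem gives this for cyclic $A$.
\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
We compute the homology of the pair $(\Gr_3,X)$ through the cohomology of $\Gr_3\setminus X$.

In Section \ref{sec:Sigma}, we introduce an affine cone $\Sigma$, which is a collapsing of a homogeneous bundle in the sense of Kempf \cite{Ke}. An affine bundle over $\Gr_3\setminus X$ maps properly onto an affine hyperplane section of $\Sigma$. This is the standard way to prove Sommese's Lefschetz theorem for zero loci (\cite{So}, \cite[\S 7.1]{La}); for Lefschetz theorems on varieties of linear spaces in complete intersections, see also \cite{DM}. Such theorems give a range of degrees in which the zero locus has the homology of the ambient variety, and our torsion lies beyond that range. To reach it, we use the fact that the positive-dimensional fibers over the section of $\Sigma$ form a single projective bundle $F^\circ$ over $\Gr_2\setminus Y$. This bundle accounts for all the homology of the pair up to the middle degree (Proposition \ref{prop:compare}).

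In Section \ref{sec:complement}, we compute the cohomology of $F^\circ$, and the integer $d$ enters here. In Section \ref{sec:Schubert}, we use Schubert calculus to find how much of this cohomology does not come from $\Gr_3$. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{\bf Affine variety $\Sigma$}\label{sec:Sigma}

From now on, $X$ denotes $X_{d,N}$. Let $F:=\{(S,U)\in\Gr_2\times\Gr_3\mid S\subset U\}$ be the flag variety, with projections
\[
p\colon F\to\Gr_2,\qquad q\colon F\to\Gr_3.
\]
The morphism $p$ is a $\mP^{N-3}$-bundle and $q$ is a $\mP^2$-bundle. We have
\[
\dim\Gr_2=2N-4,\qquad \dim \Gr_3=3N-9=n+r,\qquad \dim F=3N-7.
\]
We set
\[
\Omega:=\Gr_2\setminus Y,\qquad F^\circ:=p^{-1}(\Omega).
\]
If $S\subset U$, then $M(S)\subset M(U)$. Therefore $q$ maps $F^\circ$ into $\Gr_3\setminus X$.

\subsection{Definition and fibers}
Let
\[
\widetilde{\Sigma}:=\{(U,w)\in\Gr_3\times M(V)\mid w\in M(U)\}
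\]
be the total space of $\sW^*$. The projection $\pi\colon\widetilde{\Sigma}\to M(V)$ is proper, so its image $\Sigma$ is a closed cone. This contains the affine cone
\[
\Sigma':=\bigcup_{S\in\Gr_2}M(S)
\]
over the $d$-uple Pl\"ucker embedding of $\Gr_2$.

\begin{lem}\label{lem:fibers}
\begin{enumerate}[$(1)$]
\item If $w\in\Sigma\setminus\Sigma'$, then $\pi^{-1}(w)$ consists of one point.
\item If $S\in \Gr_2$ and $0\neq w\in M(S)$, then $\pi^{-1}(w)=\{(U,w)\mid S\subset U\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T,T'\subset V$ be subspaces. Choose a basis of $V$ which contains bases of both of them. It induces a monomial basis of $M(V)$, and each of $M(T)$, $M(T')$ and $M(T\cap T')$ is spanned by a subset of this basis. Comparing the subsets, we obtain
\begin{equation}\label{eq:cap}
M(T)\cap M(T')=M(T\cap T').
\end{equation}
Note also that $M(T)=0$ if $\dim T\leq 1$.

If $w\in M(U)\cap M(U')$ with $U\neq U'$, then $\dim (U\cap U')\leq 2$, and (\ref{eq:cap}) gives $w\in\Sigma'$. This proves (1). If $0\neq w\in M(S)\cap M(U)$, then (\ref{eq:cap}) gives $\dim(S\cap U)=2$, that is, $S\subset U$. The converse is clear, and (2) follows.
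\end{proof}

\subsection{Comparison of two complements}
We use the Artin--Grothendieck vanishing theorem \cite[Thm.~3.1.13]{La}: if $\mathcal{F}$ is a constructible sheaf of abelian groups on a possibly singular affine variety $Z$, then $H^j(Z,\mathcal{F})=0$ for $j>\dim Z$.

\begin{prop}\label{prop:compare}
The map $q^*\colon H^j(\Gr_3\setminus X)\to H^j(F^\circ)$ is bijective for every $j\geq n+2r$.
\end{prop}

\begin{proof}
We set
\[
Z:=\Sigma\cap\{f=1\},\qquad Z':=\Sigma'\cap\{f=1\},\qquad
\widetilde{Z}:=\pi^{-1}(Z),\qquad \widetilde{Z}':=\pi^{-1}(Z').
\]
The fiber of $\widetilde{Z}\to\Gr_3$ over $U$ is empty if $U\in X$, and is an affine hyperplane of $M(U)$ otherwise. Thus $\widetilde{Z}$ is an affine bundle of rank $r-1$ over $\Gr_3\setminus X$. In particular, $\widetilde{Z}\to\Gr_3\setminus X$ is a homotopy equivalence, and the affine variety $Z=\pi(\widetilde Z)$ has dimension at most $n+2r-1$.

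For $S\in\Omega$, let $w_S$ be the unique element of the line $M(S)$ with $f(w_S)=1$. Then $S\mapsto w_S$ is an isomorphism $\Omega\to Z'$. By Lemma \ref{lem:fibers} (2), the map $(S,U)\mapsto (U,w_S)$ identifies $F^\circ$ with $\widetilde{Z}'$. Under this identification, the composite $\widetilde{Z}'\subset\widetilde{Z}\to\Gr_3\setminus X$ is $q$. Hence it suffices to prove that
\[
H^j(\widetilde{Z},\widetilde{Z}')=0\quad\text{for all } j\geq n+2r.
\]

Let $\tilde{\iota}\colon\widetilde{Z}\setminus\widetilde{Z}'\to\widetilde{Z}$ and $\iota\colon Z\setminus Z'\to Z$ be the open inclusions. The map $\pi\colon \widetilde{Z}\to Z$ is proper. By Lemma \ref{lem:fibers} (1), it is bijective, and so a homeomorphism, over $Z\setminus Z'$. Therefore $R\pi_*\tilde{\iota}_!\mZ=\iota_!\mZ$, and
\[
H^j(\widetilde{Z},\widetilde{Z}')=H^j(\widetilde{Z},\tilde{\iota}_!\mZ)=H^j(Z,\iota_!\mZ).
\]
The last group vanishes for $j\geq n+2r$ by the Artin--Grothendieck theorem.
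\end{proof}

\section{\bf Cohomology of $F^\circ$}\label{sec:complement}

\subsection{Cohomology of $F$}
We set
\[
h:=c_1(\sS^*),\qquad y:=c_1((\sU/\sS)^*),
\]
and we omit $p^*$ from the notation. The class $y$ restricts to the hyperplane class on the fibers of $p$, and so does $h$ on the fibers of $q$. The projective bundle formula gives
\begin{align}
H^{2t}(F)&=\bigoplus_{b=0}^{N-3}H^{2(t-b)}(\Gr_2)\,y^b,\label{eq:LHp}\\
H^{2t}(F)&=\bigoplus_{b=0}^{2}q^*H^{2(t-b)}(\Gr_3)\,h^b.\label{eq:LHq}
\end{align}

\begin{defn}
We denote by $I_t$ the sum of the summands in (\ref{eq:LHp}) with $t-b\geq N-1$, and by $J_t$ the sum of those with $t-b\geq N-2$. We set
\[
Q_t:=H^{2t}(F)\big/\big(I_t+q^*H^{2t}(\Gr_3)\big).
\]
\end{defn}

None of these groups depends on $d$.

\subsection{Restriction to the complement of $Y$}

\begin{lem}\label{lem:Omega}
\begin{enumerate}[$(1)$]
\item If $j$ is odd or $j>2N-4$, then $H^j(\Omega)=0$.
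\item If $a\leq N-2$, then the restriction $H^{2a}(\Gr_2)\to H^{2a}(\Omega)$ has kernel $dh\cdot H^{2a-2}(\Gr_2)$, and its cokernel is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $\Omega$ is affine of dimension $2N-4$, so $H^j(\Omega)=0$ for $j>2N-4$. Let $a\leq N-2$. Since $\Gr_2$ has no odd cohomology, the Gysin sequence of $Y\subset\Gr_2$ gives the exact sequence
\[
0\to H^{2a-1}(\Omega)\to H^{2a-2}(Y)\xrightarrow{\ \gamma\ } H^{2a}(\Gr_2)\to H^{2a}(\Omega)\to H^{2a-1}(Y)\to 0.
\]
We have $2a-2<2N-5=\dim Y$. By the Lefschetz hyperplane theorem, $Y$ and $\Gr_2$ have the same homology and cohomology in degree $2a-2$. Under this identification, $\gamma$ is multiplication by $[Y]=dh$. Moreover,
\[
\Tors H^{2a-1}(Y)\simeq\Tors H_{2a-2}(Y)=0.
\]
This proves (2).

The ring $H^*(\Gr_2)$ is the quotient of the polynomial ring $\mZ[h,c_2(\sS^*)]$ by two relations, which have cohomological degrees $2N-2$ and $2N$. As $2a\leq 2N-4$, the map $\gamma$ is injective. Hence $H^{2a-1}(\Omega)=0$, which completes the proof of (1).
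\end{proof}

\begin{prop}\label{prop:Fcirc}
\begin{enumerate}[$(1)$]
\item If $j$ is odd or $j>4N-10$, then $H^j(F^\circ)=0$.
\item For every $t$, we have
\[
\Tors\Coker\big(q^*\colon H^{2t}(\Gr_3)\to H^{2t}(F^\circ)\big)\simeq Q_t/dQ_t.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The projective bundle formula for $F^\circ\to\Omega$ reads
\[
H^j(F^\circ)=\bigoplus_{b=0}^{N-3}H^{j-2b}(\Omega)\,y^b.
\]
Thus (1) follows from Lemma \ref{lem:Omega} (1).

This decomposition is compatible with (\ref{eq:LHp}). By Lemma \ref{lem:Omega}, the restriction $H^{2t}(F)\to H^{2t}(F^\circ)$ therefore has kernel $I_t+dh\cdot H^{2t-2}(F)$, and its cokernel $L$ is torsion-free. The map in (2) factors through $H^{2t}(F)$. Consequently, its cokernel is an extension of $L$ by the subgroup
\[
C:=H^{2t}(F)\big/\big(I_t+q^*H^{2t}(\Gr_3)+dh\cdot H^{2t-2}(F)\big).
\]
By (\ref{eq:LHq}), the subgroup $h\cdot H^{2t-2}(F)$ maps onto $Q_t$. Hence $C=Q_t/dQ_t$. This group is finite and $L$ is torsion-free, so (2) follows.
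\end{proof}

\section{\bf Computation of $Q_t$}\label{sec:Schubert}

\subsection{Push-forward to $\Gr_3$}
Let $x_1,x_2$ be the Chern roots of $\sS^*$, and set $x_3:=y$. Then $x_1,x_2,x_3$ are the Chern roots of $\sU^*$. Recall that, for $k=2,3$, the Schubert classes
\begin{equation}\label{eq:Schubert}
\frac{\det(x_a^{l_b})_{1\leq a,b\leq k}}{\prod_{1\leq a<b\leq k}(x_a-x_b)}\qquad (N-1\geq l_1>\dots>l_k\geq 0)
\end{equation}
form a basis of $H^*(\Gr_k)$. By (\ref{eq:LHp}), the classes
\[
[l_1,l_2;l_3]:=\frac{x_1^{l_1}x_2^{l_2}-x_2^{l_1}x_1^{l_2}}{x_1-x_2}\,x_3^{l_3}
\qquad (N-1\geq l_1>l_2\geq 0,\ \ 0\leq l_3\leq N-3)
\]
form a basis of $H^*(F)$. The first factor lies in $H^{2(l_1+l_2-1)}(\Gr_2)$. The next formula is classical (cf.~\cite[Ch.~4]{FP}); we include its short proof.

\begin{lem}\label{lem:push}
With $\Delta:=(x_1-x_2)(x_1-x_3)(x_2-x_3)$, we have
\[
q_*[l_1,l_2;l_3]=\det(x_a^{l_b})_{1\leq a,b\leq 3}\big/\Delta.
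\]
In particular, $q_*[l_1,l_2;l_3]$ is zero if two of $l_1,l_2,l_3$ are equal. Otherwise it is, up to sign, the Schubert class indexed by the set $\{l_1,l_2,l_3\}$.
\end{lem}

\begin{proof}
For a polynomial $P(x_1,x_2,x_3)$ which is symmetric in $x_1$ and $x_2$, let $\partial P$ be the sum of the three cyclic permutations of $(x_1-x_2)P$, divided by $\Delta$. This is a symmetric polynomial, and we must show that $q_*P=\partial P$.

Both $q_*$ and $\partial$ are linear over the ring of symmetric polynomials. Over this ring, every such $P$ is a combination of $1$, $x_3$ and $x_3^2$. Both operators kill $1$ and $x_3$ for reasons of degree. A direct expansion gives $\partial(x_3^2)=1$. Finally, $q_*(x_3^2)=1$ because $x_3$ restricts to $-h$ on the fibers of $q$.
\end{proof}

\subsection{The rank of $Q_t$}

\begin{prop}\label{prop:Q}
Let $s$ be an integer with $2s\leq N$, and set $t:=2N-4-s$. Then $Q_t$ is a free abelian group of rank $\kappa(s)$.
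\end{prop}

\begin{proof}
Set $u:=\dim F-t=N-3+s$, and let
\[
\varphi\colon J_u\to H^{2u-4}(\Gr_3)
\]
be the restriction of $q_*$.

\vspace{3pt}
\noindent{\bf Step 1.} The group $Q_t$ is the cokernel of the transpose of $\varphi$.

The intersection pairing between $H^{2t}(F)$ and $H^{2u}(F)$ is unimodular. We have $I_t\cdot J_u=0$, since $(N-1)+(N-2)>\dim\Gr_2$. Put $b':=N-3-b$. Then
\[
(t-b)+(u-b')=2N-4.
\]
Thus $t-b\leq N-2$ if and only if $u-b'\geq N-2$, and the groups $H^{2(t-b)}(\Gr_2)$ and $H^{2(u-b')}(\Gr_2)$ have equal ranks. It follows that $J_u$ and $H^{2t}(F)/I_t$ have equal ranks. Since $I_t$ and $J_u$ are direct summands, $J_u$ is the whole annihilator of $I_t$, and $H^{2t}(F)/I_t$ is the dual of $J_u$.

By the projection formula and Poincar\'e duality on $\Gr_3$, the transpose of $\varphi$ is the map $H^{2t}(\Gr_3)\to H^{2t}(F)/I_t$ induced by $q^*$. Its cokernel is $Q_t$.

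\vspace{3pt}
\noindent{\bf Step 2.} The group $Q_t$ is the dual of $\ker\varphi$.

A basis of $J_u$ consists of the classes $[l_1,l_2;l_3]$ with
\begin{equation}\label{eq:basis}
N-1\geq l_1>l_2\geq 0,\qquad 0\leq l_3\leq s-1,\qquad l_1+l_2+l_3=N-2+s.
\end{equation}
Indeed, the last equality says that the class has degree $2u$. Given this, $l_3\leq s-1$ is equivalent to $l_1+l_2-1\geq N-2$. The bound $l_3\leq N-3$ follows from $2s\leq N$ and $N\geq 7$.

By Lemma \ref{lem:push}, the image of $\varphi$ is spanned by a subset of the basis (\ref{eq:Schubert}), so it is a direct summand. The cokernel of the transpose of $\varphi$ is therefore the dual of $\ker\varphi$. In particular, $Q_t$ is free.

\vspace{3pt}
\noindent{\bf Step 3.} The rank of $\ker\varphi$ is $\kappa(s)$.

If $s\leq 0$, then $J_u=0$. Let $s\geq 1$. For a triple in (\ref{eq:basis}), we have $l_1+l_2\geq N-1$ and $l_1>l_2$. This implies
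\[
l_1\geq N/2\geq s>l_3,
\]
so $l_1$ is strictly the largest entry. By Lemma \ref{lem:push}, a basis element maps to zero exactly when $l_2=l_3$. Two different basis elements have the same nonzero image up to sign exactly when they differ by exchanging $l_2$ and $l_3$, and then their images are opposite. In both situations, $l_2$ and $l_3$ are at most $s-1$.

Conversely, suppose that $0\leq l_2,l_3\leq s-1$, and put $l_1:=N-2+s-l_2-l_3$. Then $l_1\geq N-s\geq s>l_2$. So (\ref{eq:basis}) holds if and only if $l_1\leq N-1$, that is, $l_2+l_3\geq s-1$.

We conclude that $\ker\varphi$ has a basis indexed by the pairs $(a,b)$ with
\[
0\leq a\leq b\leq s-1,\qquad a+b\geq s-1.
\]
The basis element is $[l_1,a;a]$ if $a=b$, and $[l_1,a;b]+[l_1,b;a]$ if $a<b$. For $0\leq e\leq s-1$, exactly $\lfloor e/2\rfloor+1$ of these pairs satisfy $a+b=2s-2-e$. Hence the rank is
\[
\sum_{e=0}^{s-1}\big(\lfloor e/2\rfloor+1\big)=\left\lfloor\frac{(s+1)^2}{4}\right\rfloor.\qedhere
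\]
\end{proof}

\begin{rem}
For $s=1$, the kernel of $\varphi$ is generated by $[N-1,0;0]$. This is the pull-back of the class of the linear space $\mP^{N-2}\subset\Gr_2$ formed by the subspaces containing a fixed nonzero vector. It is killed by $q_*$ because a plane $\mP(\wedge^2U)$ which meets this $\mP^{N-2}$ meets it in a whole line. The first torsion group of $X$ comes from this fact.
\end{rem}

\section{\bf Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Homology of the pair $(\Gr_3,X)$}
The linear forms on $M(V)$ generate the bundle $\sW$ of rank $r$. By Bertini's theorem, $X$ is smooth of pure dimension $n$, or empty.

Let $0\leq l\leq n$, and set
\[
j:=2\dim\Gr_3-l=6N-18-l.
\]
Then $j\geq n+2r$. Lefschetz duality and Proposition \ref{prop:compare} give
\begin{equation}\label{eq:pair}
H_l(\Gr_3,X)\simeq H^j(\Gr_3\setminus X)\simeq H^j(F^\circ).
\end{equation}
Under (\ref{eq:pair}) and Poincar\'e duality, the map $H_l(\Gr_3)\to H_l(\Gr_3,X)$ becomes $q^*$. So the homology sequence of the pair yields the exact sequence
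\begin{equation}\label{eq:seq}
H^j(\Gr_3)\xrightarrow{\ q^*\ }H^j(F^\circ)\to H_{l-1}(X)\to H_{l-1}(\Gr_3).
\end{equation}

\subsection{Assertion (1)}
Since $N>r$, we have $2N-8\leq n$. If $l\leq 2N-9$, then $j>4N-10$, and $H_l(\Gr_3,X)=0$ by (\ref{eq:pair}) and Proposition \ref{prop:Fcirc} (1). Hence $H_k(X)\to H_k(\Gr_3)$ is bijective for $k\leq 2N-10$, and in particular for $k\leq 4$.

It follows that $X$ is nonempty and connected, that $H^1(X)=H^3(X)=0$, and that $H^2(X)$ is freely generated by $c_1(\sO_X(1))$. As $H^1(X)=0$, the first Chern class embeds $\Pic X$ in $H^2(X)$. Thus $\sO_X(1)$ generates $\Pic X$.

The bundle $\wedge^2\sU^*$ has rank three and determinant $\sO(2)$. Therefore
\[
\det\sW=\sO(2dr/3)=\sO(\delta).
\]
Since $-K_{\Gr_3}=\sO(N)$, adjunction gives $-K_X=\sO_X(N-\delta)$.

\subsection{Assertion (2)}
By the universal coefficient theorem, $\Tors H^l(X)\simeq\Tors H_{l-1}(X)$.

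Suppose that $l$ is odd. Then $j$ is odd, and $H^j(F^\circ)=0$ by Proposition \ref{prop:Fcirc} (1). By (\ref{eq:seq}), the group $H_{l-1}(X)$ embeds in $H_{l-1}(\Gr_3)$, which is torsion-free.

Suppose that $l=2N-10+2s$. Then $j=2t$ with $t=2N-4-s$. Since $H_{l-1}(\Gr_3)=0$, the sequence (\ref{eq:seq}) identifies $H_{l-1}(X)$ with the cokernel of $q^*$. By Proposition \ref{prop:Fcirc} (2),
\[
\Tors H_{l-1}(X)\simeq Q_t/dQ_t.
\]
The inequality $l\leq n$ means $2s\leq N-r+1$. Thus Proposition \ref{prop:Q} applies, and this group is $(\mZ/d)^{\oplus\kappa(s)}$. The value $s=1$ is allowed because $N>r$, and it gives $\Tors H^{2N-8}(X)\simeq\mZ/d$.

\subsection{Assertion (3)}
Choose $d\geq 2$ which annihilates $A$, and choose $s\geq 1$ such that $A$ is a direct sum of at most $\kappa(s)$ cyclic groups. Then $A$ embeds in $(\mZ/d)^{\oplus\kappa(s)}$. We set
\[
N_0:=\max\{\delta+i,\ r+2s\}+3.
\]
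Let $m\geq 3N_0-12-r$ be an integer. We construct $X'$ of dimension $m$.

There are unique integers $N$ and $c\in\{1,2,3\}$ with $m=3N-9-r-c$, and they satisfy $N\geq N_0$. Since $N-\delta-i\geq 3\geq c$, we can choose positive integers $e_1,\dots,e_c$ whose sum is $N-\delta-i$. Let $X'$ be the intersection of $X=X_{d,N}$ with general hypersurfaces of degrees $e_1,\dots,e_c$ in the Pl\"ucker space. By (1), Bertini's theorem and adjunction, $X'$ is smooth of dimension $m$, and $-K_{X'}=\sO_{X'}(i)$.

Set $l:=2N-10+2s$. Then $l>2$, and
\[
m-l=N-r-2s+1-c\geq 1.
\]
By the Lefschetz hyperplane theorem, $H^k(X)\to H^k(X')$ is bijective for all $k\leq l$. Taking $k\leq 2$, we see that $X'$ is connected and that $\sO_{X'}(1)$ generates $\Pic X'$. So $X'$ is a prime Fano manifold of index $i$. Taking $k=l$ and using (2), we obtain
\[
\Tors H^l(X')\simeq(\mZ/d)^{\oplus\kappa(s)},
\]
which contains a copy of $A$. This finishes the proof of Theorem \ref{thm:main}.\qed

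\begin{rem}
The last argument also works for $i=0$. In that case $X$ is still Fano, so it is simply connected and has no nonzero holomorphic forms of positive degree. By the Lefschetz hyperplane theorem, $X'$ is a simply connected Calabi--Yau manifold of Picard number one, and its cohomology contains $A$.
\end{rem}

\begin{thebibliography}{KW}

\bibitem[AB]{AB}
M.~F.~Atiyah and R.~Bott, {\it The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A {\bf 308} (1983), 523--615.

\bibitem[AM]{AM}
M.~Artin and D.~Mumford, {\it Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) {\bf 25} (1972), 75--95.

\bibitem[Be]{Be}
A.~Beauville, {\it The L\"uroth problem}, in: Rationality problems in algebraic geometry, Lecture Notes in Math. {\bf 2172}, Springer, 2016, 1--27.

\bibitem[DM]{DM}
O.~Debarre and L.~Manivel, {\it Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. {\bf 312} (1998), 549--574.

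\bibitem[FP]{FP}
W.~Fulton and P.~Pragacz, {\it Schubert varieties and degeneracy loci}, Lecture Notes in Math. {\bf 1689}, Springer, 1998.

\bibitem[Ke]{Ke}
G.~R.~Kempf, {\it On the collapsing of homogeneous bundles}, Invent. Math. {\bf 37} (1976), 229--239.

\bibitem[KW]{KW}
A.~D.~King and C.~H.~Walter, {\it On Chow rings of fine moduli spaces of modules}, J. Reine Angew. Math. {\bf 461} (1995), 179--187.

\bibitem[Ku]{Ku}
A.~Kuznetsov, {\it Embedding derived categories of Enriques surfaces in derived categories of Fano varieties}, Izv. Math. {\bf 83} (2019), 534--539.

\bibitem[La]{La}
R.~Lazarsfeld, {\it Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[OR]{OR}
J.~C.~Ottem and J.~V.~Rennemo, {\it Fano varieties with torsion in the third cohomology group}, J. Reine Angew. Math. (2024), arXiv:2309.10793.

\bibitem[So]{So}
A.~J.~Sommese, {\it Submanifolds of Abelian varieties}, Math. Ann. {\bf 233} (1978), 229--256.

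\bibitem[Tu]{Tu}
F.~Tufo, {\it On the Fano dimension of an Enriques surface}, arXiv:2602.03385.

\end{thebibliography}

\end{document}
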